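\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\tf}{\textsc{f}}
\newcommand{\go}{\omega}
\newcommand{\gto}{\tilde\omega}
\newcommand{\gl}{\lambda}
\newcommand{\ind}{\mathbf 1}
\newcommand{\done}[1]{\hfill$\stackrel{\text{#1}}{\Box}$\medskip}

\begin{document}

\title[A short proof for localized copolymers]{A short proof of smoothness and decay of correlations for localized copolymers with adsorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
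We consider a directed polymer with random charges near an interface that carries random impurities. Giacomin and Toninelli proved that, in the localized phase, correlations decay exponentially and the free energy is infinitely differentiable. We give a short proof of both results, for their general model and in the whole localized phase. It rests on one observation: whatever the polymer has done before a site, it touches the interface there with a probability bounded below by an explicit function of the charges ahead. Smoothness then follows from Taylor's formula. The proof uses no concentration inequality, no counting of excursions and no clustering estimate for higher order correlations. As by-products, we identify the finite--size correction up to an exponentially small error and show that the free energy is of Gevrey class $2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A copolymer near an interface with impurities}
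A chain whose monomers prefer one or the other of two solvents gains energy by staying close to the interface between them. It may also be attracted or repelled by impurities on the interface. Staying close costs entropy, and this competition produces a localization transition. The basic example is the simple random walk, weighted according to its sign and to its visits to zero. We are concerned with the localized side of the transition, in the general framework of \citet{GT}.

\subsection{The model}
Let $\tau=\{0=\tau_0<\tau_1<\cdots\}$ be a renewal process with
\begin{equation}\label{eq:K}
K(n):=\bP(\tau_1=n)=\frac{L(n)}{n^\alpha}>0,\qquad n\in\N=\{1,2,\dots\},
\end{equation}
where $\alpha\ge1$ and $L$ is slowly varying. The free polymer $S$, of law $\bP$, is a real process with zero set $\tau$. Given $\tau$, its excursions are independent, and the law of each depends only on its length. Every excursion, even one of length one, carries a sign given by a fair coin, and we regard the signs as part of $S$. Set $\delta_n=\ind_{\{S_n=0\}}$. For $\tau_{i-1}<n\le\tau_i$, set $\Delta_n=1$ if the $i$-th sign is negative and $\Delta_n=0$ otherwise.

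The charges $\go$ and $\gto$ are two independent IID sequences of centered variables of unit variance, with joint law $\bbP$. We index them from $0$, although $\go_0$ and $\gto_0$ do not enter the model. We assume that
\begin{equation}\label{eq:moment}
\bbE\, e^{t_0(|\go_1|+|\gto_1|)}<\infty\quad\text{for some }t_0>0.
\end{equation}
This is weaker than the Gaussian concentration inequality for convex Lipschitz functions assumed by \citet{GT}.

For $v=(\gl,h,\tilde\gl,\tilde h)\in\R^4$, the Hamiltonian and the polymer measure are
\begin{equation}\label{eq:H}
H_N=-2\gl\sum_{n=1}^N(\go_n+h)\Delta_n+\tilde\gl\sum_{n=1}^N(\gto_n+\tilde h)\delta_n,
\qquad
\frac{d\bP_N}{d\bP}=\frac{e^{H_N}\delta_N}{Z_N},
\end{equation}
where $Z_N=\bE[e^{H_N}\delta_N]$. We omit the dependence on the charges, and usually on $v$.

\subsection{Free energy and localization}
The sequence $\Phi_N(v):=\bbE\log Z_N$, with $\Phi_0:=0$, is superadditive. Hence the free energy
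\[
\tf(v):=\lim_{N\to\infty}\frac{\Phi_N(v)}N
\]
exists. The localized phase is $\cL:=\{v:\ \gl,h,\tilde\gl\ge0,\ \tf(v)>0\}$.

\subsection{Discussion of earlier work}
The copolymer model goes back to \citet{GHLO}, and its transition was established by \citet{BdH}. Localized paths were studied by \citet{Sinai}, \citet{AZ} and \citet{BisdH}.

The two theorems that we reprove are due to \citet{GT}. They reduce decay of correlations to showing that two independent polymers soon have a common zero. To show this, they first use concentration to prove that an annealed exponent $\mu$, which governs long excursions, is positive. They then count configurations to show that both copies mostly make short excursions, and they create common zeros by local surgery, with a large deviation bound on the unfavorable charges. For smoothness, they pass to the clustering of truncated correlations of every order, following \citet{vDKP}.

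Later work has mostly concerned the pinning model, $\gl=0$. \citet{Ta} identified the decay rates for the simple random walk, and \citet{Tb} bounded them for general $K$ by a coupling built on Bessel processes. \citet{GZ} treated charges satisfying \eqref{eq:moment} and proved Gevrey-$3$ regularity in the pinning parameter. \citet{GLZ} extended this to correlated Gaussian charges. These last two papers also go through the exponent $\mu$ and through cumulant estimates.

\smallskip
We keep the two-copy reduction of \citet{GT} and replace the rest. The main step is a lower bound on the conditional probability of a contact that is \emph{uniform in the past of the path}; see \eqref{eq:hazard}. It gives two copies a chance to meet at every site, so their excursions need not be examined. For smoothness, we write $\tf$ as a series whose terms are exponentially small, because the right endpoint has little influence on the first site. The derivatives of these terms are polynomially bounded for trivial reasons, and interpolation makes them exponentially small too.

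The auxiliary ideas are classical. Lower bounds on hazard rates are a form of Doeblin's condition, used for homogeneous renewals by \citet{Lindvall} and \citet{BL}. We average over the charges with a fractional moment of a random affine recursion, as in \citet{Kesten}, and a drift function, as in \citet{MT}. The interpolation inequality is that of \citet{Landau}. Our series for $\tf$ is related in spirit to the Birkhoff sums of \citet{GZ}. We do not seek sharp decay rates, and we do not revisit the results of \citet{GT} on excursion lengths and on the central limit theorem.

\section{Main results}

\subsection{Smoothness and decay of correlations}
The next two statements are Theorems 2.1 and 2.2 of \citet{GT}.

\begin{theorem}\label{th:smooth}
The free energy $\tf$ is infinitely differentiable in a neighborhood in $\R^4$ of every point of $\cL$.
\end{theorem}

A bounded local observable is a bounded measurable function $A$ of $(S_n)_{n\in\cS(A)}$, where the support $\cS(A)\subset\N$ is a finite interval. Observables of a polymer of length $N$ are understood to be supported in $\{1,\dots,N\}$. We write $d$ for the distance between sets.

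\begin{theorem}\label{th:decay}
For every $v\in\cL$ there are $c_1,c_2\in(0,\infty)$ such that the following hold for all bounded local observables $A$ and $B$.
\begin{enumerate}
\item For every $N$,
\[
\bbE\big|\bE_N(AB)-\bE_N(A)\bE_N(B)\big|\le c_1\|A\|_\infty\|B\|_\infty\,e^{-c_2d(\cS(A),\cS(B))}.
\]
\item If $\cS(A)\subset\{1,\dots,M\}$, then
\[
\sup_{N>M}\bbE\big|\bE_N(A)-\bE_M(A)\big|\le c_1\|A\|_\infty\,e^{-c_2d(\cS(A),\{M\})}.
\]
\item The limit $\lim_{N\to\infty}\bE_N(A)$ exists $\bbP$-almost surely.
\end{enumerate}
\end{theorem}

\subsection{Finite--size corrections and growth of the derivatives}
The method gives two further results, which the proofs of the theorems do not use. The first sharpens the bound $\Phi_N=N\tf+O(1)$ of \citet[Theorem 2.8]{GT}. The second improves, locally, the exponent $3$ of \citet{GZ}.

\begin{proposition}\label{pr:extra}
Every point of $\cL$ has a neighborhood $V$ on which the following hold, with constants $C,c>0$.
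\begin{enumerate}
\item There is a smooth function $\Psi$ on $V$ such that $|\Phi_N-N\tf-\Psi|\le Ce^{-cN}$ for all $N$.
\item $|\partial_u^k\tf|\le C^k(k!)^2$ for every unit vector $u\in\R^4$ and every $k\ge1$.
\end{enumerate}
\end{proposition}

\subsection{Notation and elementary facts}
For $0\le j\le n$ set
\[
\zeta_n=e^{\tilde\gl(\gto_n+\tilde h)},\qquad \chi_{j,n}=e^{-2\gl\sum_{i=j+1}^n(\go_i+h)}.
\]
For $j<n$, an excursion from $j$ to $n$ has weight
\[
w_{j,n}=K(n-j)\,\frac{1+\chi_{j,n}}2\,\zeta_n .
\]
Let $Z_{j,n}$ be the sum, over all $j=i_0<\dots<i_r=n$, of $w_{i_0,i_1}\cdots w_{i_{r-1},i_r}$, with $Z_{j,j}=1$. Then $Z_N=Z_{0,N}$, and
\begin{equation}\label{eq:super}
Z_{j,n}\ge Z_{j,k}Z_{k,n}\qquad(j\le k\le n).
\end{equation}
The Hamiltonian is a sum over excursions, which gives the \emph{renewal property}: under $\bP_N(\,\cdot\,|S_k=0)$, the parts of the path up to $k$ and after $k$ are independent, and the first has the same law as under $\bP_k$.

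For $v$ in a bounded set, $H_N$ and all its derivatives in $v$ are bounded in absolute value, uniformly in $S$, by a constant times
\[
T_N:=\sum_{i=0}^N(1+|\go_i|+|\gto_i|).
\]
In particular, $K(N)e^{-CT_N}\le Z_N\le e^{CT_N}$. Here and below, $C$ and $c$ are positive constants that may change from line to line.

From \eqref{eq:K} we use only the positivity of $K$ and the bound
\begin{equation}\label{eq:kappa}
\kappa:=\sup_{n\ge m\ge1}\frac{K(n)}{K(m)}<\infty .
\end{equation}
It holds because $K(xm)/K(m)\to x^{-\alpha}$ as $m\to\infty$, uniformly in $x\ge1$ \citep[Theorem 1.5.2]{BGT}.

\section{Decay of correlations}

Both theorems come from the following lemma.

\begin{lemma}\label{lem:key}
Let $v_0\in\cL$. There are an open ball $U\subset\R^4$ centered at $v_0$, a number $\gamma\in(0,1]$, and random variables $p_k\in(0,1]$, depending only on the charges, such that:
\begin{enumerate}
\item[(i)] $\bP_N\big(S_k=0\,\big|\,\tau\cap[0,k)\big)\ge p_k$ for all $v\in U$ and $1\le k\le N$;
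\item[(ii)] $\bbE\,p_1^{-\gamma}<\infty$;
\item[(iii)] $\Pi_{a,b}:=\prod_{a\le k<b}(1-p_k^2)$ satisfies $\bbE\,\Pi_{a,b}\le Ce^{-c(b-a)}$ for all $1\le a\le b$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof of Theorem \ref{th:decay}.}
Let $v\in U$ and $1\le a\le b\le M\le N$. Suppose that $A$ depends only on the sites up to $a$, and $B$ only on the sites from $b$ on. We claim that
\begin{equation}\label{eq:coupling}
\big|\bE_N(AB)-\bE_M(A)\bE_N(B)\big|\le2\|A\|_\infty\|B\|_\infty\,\Pi_{a,b}.
\end{equation}
Take independent paths $S$ and $S'$ with laws $\bP_N$ and $\bP_M$. The difference in \eqref{eq:coupling} is the mean of $D:=(A(S)-A(S'))B(S)$.

Let $\sigma$ be the first common zero of $S$ and $S'$ in $[a,b)$, if there is one, and fix $k\in[a,b)$. Given $S_k=S'_k=0$, the two initial pieces up to $k$ are IID and independent of $B(S)$, by the renewal property. Exchanging these pieces preserves the event $\{\sigma=k\}$ and changes the sign of $D$. So this event contributes zero to the mean of $D$.

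By (i), given the zeros of both paths before $k$, the site $k$ is a common zero with probability at least $p_k^2$. Hence there is no common zero in $[a,b)$ with probability at most $\Pi_{a,b}$. This proves \eqref{eq:coupling}.

Part (1) is trivial if the supports intersect. Otherwise we may assume that $a:=\max\cS(A)<b:=\min\cS(B)$, and we apply \eqref{eq:coupling} with $M=N$, followed by (iii). For part (2), take instead $B=1$ and $b=M$. Finally, (2) gives $\sum_M\bbE|\bE_{M+1}(A)-\bE_M(A)|<\infty$, which implies (3).
\done{Theorem \ref{th:decay}}

\noindent\emph{Proof of Lemma \ref{lem:key}, part (i).}
Condition on $\tau\cap[0,k)$ and let $j$ be its last point. The next zero is at $n\in\{k,\dots,N\}$ with probability proportional to $w_{j,n}Z_{n,N}$. By \eqref{eq:kappa} and \eqref{eq:super},
\[
\frac{w_{j,n}}{w_{j,k}}=\frac{K(n-j)}{K(k-j)}\,\frac{1+\chi_{j,k}\chi_{k,n}}{1+\chi_{j,k}}\,\frac{\zeta_n}{\zeta_k}
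\le\kappa\,(1\vee\chi_{k,n})\frac{\zeta_n}{\zeta_k},
\qquad
\frac{Z_{n,N}}{Z_{k,N}}\le\frac1{Z_{k,n}}.
\]
Neither bound involves $j$ or $N$. Therefore
\begin{equation}\label{eq:hazard}
\frac1{\bP_N\big(S_k=0\,\big|\,\tau\cap[0,k)\big)}\le\kappa\sum_{n\ge k}G_{k,n},
\qquad
G_{k,n}:=\frac{(1\vee\chi_{k,n})\,\zeta_n}{\zeta_k\,Z_{k,n}} .
\end{equation}
For a ball $U$ to be chosen next, define
\[
G^*_{k,n}:=\sup_{v\in U}G_{k,n},\qquad R_k:=\sum_{n\ge k}G^*_{k,n},\qquad p_k:=\frac1{\kappa R_k}.
\]
Then (i) holds. Also $p_k\le1$, since $G_{k,k}=1$ and $\kappa\ge1$. The sequence $(R_k)$ is stationary, and part (ii) will show that $p_k>0$ almost surely.

\medskip
\noindent\emph{Proof of part (ii).}
By \eqref{eq:super},
\begin{equation}\label{eq:sub}
G^*_{j,n}\le G^*_{j,k}\,G^*_{k,n}\qquad(j\le k\le n).
\end{equation}
The factor $\zeta_n$ cancels in $G_{k,n}$. Thus $G^*_{k,n}$ is a function of the IID pairs $X_i:=(\gto_i,\go_{i+1})$ with $k\le i<n$.

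At $v_0$ we have $\gl,h\ge0$, so
\[
\bbE\log G_{0,n}=\bbE(\log\chi_{0,n})^+-\Phi_n\le2\gl\sqrt n-\Phi_n .
\]
Since $\tf(v_0)>0$, this is negative for some $n=\ell$, which we fix. For $v$ within distance $1$ of $v_0$ and $n\le\ell$, we have $|\log G_{0,n}|\le CT_\ell$. By dominated convergence, we can therefore choose $U$ so small that $\bbE\log G^*_{0,\ell}<0$. This number is the derivative at $0$ of $\gamma\mapsto\bbE(G^*_{0,\ell})^\gamma$, a function that is finite near $0$ by \eqref{eq:moment}. So, for a small enough $\gamma\in(0,1]$,
\[
\xi:=\bbE\big(G^*_{0,\ell}\big)^\gamma<1,\qquad \eta:=\sum_{n=0}^{\ell-1}\bbE\big(G^*_{0,n}\big)^\gamma\in[1,\infty).
\]
Put $Y_k:=R_k^\gamma$. For $0\le n<\ell$, independence and \eqref{eq:sub} give $\bbE(G^*_{0,i\ell+n})^\gamma\le\xi^i\,\bbE(G^*_{0,n})^\gamma$. Since $x\mapsto x^\gamma$ is subadditive, $\bbE Y_0\le\eta/(1-\xi)<\infty$. This proves (ii).

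\medskip
\noindent\emph{Proof of part (iii).}
By \eqref{eq:sub}, $R_0\le\sum_{n<\ell}G^*_{0,n}+G^*_{0,\ell}R_\ell$. Raising to the power $\gamma$ and conditioning on $\mathcal F:=\sigma(X_i:i\ge\ell)$, we get
\begin{equation}\label{eq:affine}
\bbE[Y_0\,|\,\mathcal F]\le\eta+\xi Y_\ell .
\end{equation}
Write $1-p_k^2=\phi(Y_k)$, where $\phi(y):=1-\kappa^{-2}y^{-2/\gamma}$ is increasing and concave on $[1,\infty)$, with values in $[0,1)$.

There are $Q>0$ and $\rho<1$ such that
\begin{equation}\label{eq:drift}
Q\,\phi(\eta+\xi y)+\eta+\xi y\le\rho\,(Q+y)\qquad\text{for all }y\ge1.
\end{equation}
Indeed, the left side is strictly less than $Q+y$ exactly when
\[
\eta-(1-\xi)y<Q\,\big(1-\phi(\eta+\xi y)\big).
\]
For large $Q$ this holds for all $y\ge1$, because $1-\phi$ is positive and continuous, while $\eta-(1-\xi)y$ is negative outside a compact set. The ratio of the left side of \eqref{eq:drift} to $Q+y$ is then continuous, less than $1$, and tends to $\xi<1$ at infinity. So its supremum $\rho$ is less than $1$.

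Jensen's inequality, \eqref{eq:affine} and \eqref{eq:drift} now give
\[
\bbE\big[(Q+Y_0)\phi(Y_0)\,\big|\,\mathcal F\big]\le\bbE\big[Q\phi(Y_0)+Y_0\,\big|\,\mathcal F\big]\le\rho\,(Q+Y_\ell).
\]
The variables $Y_\ell,Y_{2\ell},\dots$ are $\mathcal F$-measurable. By stationarity, the numbers
\[
q_r:=\bbE\Big[(Q+Y_0)\prod_{i=0}^{r-1}\phi(Y_{i\ell})\Big]
\]
therefore satisfy $q_r\le\rho\,q_{r-1}$, and $q_0<\infty$ by part (ii). Keeping in $\Pi_{a,b}$ only the factors at $a,a+\ell,a+2\ell,\dots$, we obtain $\bbE\,\Pi_{a,b}\le q_{\lceil(b-a)/\ell\rceil}\le q_0\,\rho^{(b-a)/\ell}$.
\done{Lemma \ref{lem:key}}

\section{Regularity of the free energy}

\noindent\emph{Proof of Theorem \ref{th:smooth}.}
Take $U$ from Lemma \ref{lem:key}, and set $g_N:=\Phi_{N+1}-2\Phi_N+\Phi_{N-1}$ for $N\ge1$. We show that $g_N$ and all its derivatives are exponentially small.

\smallskip
\emph{The size of $g_N$.} Let $\pi_N:=\bP_N(S_1=0)=Z_{0,1}Z_{1,N}/Z_{0,N}$. Then $\bbE\log\pi_N=\Phi_1+\Phi_{N-1}-\Phi_N$, so
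\[
g_N=\bbE\log\frac{\pi_N}{\pi_{N+1}}.
\]
Both probabilities are at least $p_1$ by (i). They differ by at most $2\Pi_{1,N}$, by \eqref{eq:coupling} with $A=\delta_1$ and $B=1$. Hence, on $U$,
\begin{equation}\label{eq:eps}
\Big|\log\frac{\pi_N}{\pi_{N+1}}\Big|\le\varepsilon_N:=\log\Big(1+\frac{2\Pi_{1,N}}{p_1}\Big).
\end{equation}
We use $\log(1+x)\le Cx^{\gamma/2}$, the Cauchy--Schwarz and Jensen inequalities, and then (ii) and (iii):
\begin{equation}\label{eq:small}
\sup_U|g_N|\le\bbE\,\varepsilon_N\le C\big(\bbE\,p_1^{-\gamma}\big)^{1/2}\big(\bbE\,\Pi_{1,N}\big)^{\gamma/2}\le Ce^{-cN}.
\end{equation}

\smallskip
\emph{A crude bound on the derivatives.} Let $\partial_i$ be a partial derivative in $v$. We have $\partial_i\log Z_N=\bE_N[\partial_iH_N]$ and
\[
\partial_i\bE_N[W]=\bE_N[\partial_iW]+\bE_N[W\,\partial_iH_N]-\bE_N[W]\,\bE_N[\partial_iH_N].
\]
So, for a multi-index $\beta\neq0$, the derivative $\partial^\beta\log Z_N$ is a signed sum of products of $\bP_N$-averages. The number of terms depends only on $\beta$, and each term contains at most $|\beta|$ factors, all derivatives of $H_N$. Thus $|\partial^\beta\log Z_N|\le C_\beta T_N^{|\beta|}$ on $U$. By Minkowski's inequality, $\bbE\,T_N^{|\beta|}\le C_\beta N^{|\beta|}$. We may therefore differentiate under $\bbE$: each $\Phi_N$ is smooth, and
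\begin{equation}\label{eq:crude}
\sup_U|\partial^\beta g_N|\le C_\beta N^{|\beta|}.
\end{equation}

\smallskip
\emph{Interpolation.} We claim that, for every $\beta$ and every compact $V\subset U$, the sequence $\sup_V|\partial^\beta g_N|$ decays exponentially in $N$. For $\beta=0$ this is \eqref{eq:small}. Assume the claim for $\beta$. Given $V$, choose $\epsilon>0$ so that the closed $\epsilon$-neighborhood $V'$ of $V$ lies in $U$, and write $\sup_{V'}|\partial^\beta g_N|\le Ce^{-cN}$. For $0<t\le\epsilon$, Taylor's formula gives
\[
\sup_V|\partial_i\partial^\beta g_N|\le\frac2t\sup_{V'}|\partial^\beta g_N|+\frac t2\sup_{V'}|\partial_i^2\partial^\beta g_N|.
\]
With $t=\epsilon e^{-cN/2}$ and \eqref{eq:crude}, the right side is $O(N^{|\beta|+2}e^{-cN/2})$. The claim follows by induction.

\smallskip
Now $\Phi_{N+1}-\Phi_N=\Phi_1+\sum_{n=1}^Ng_n$. Taking Ces\`aro means, we get
\begin{equation}\label{eq:series}
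\tf=\Phi_1+\sum_{n\ge1}g_n\qquad\text{on }U.
\end{equation}
By the claim, this series converges locally uniformly together with all its derivatives. Hence $\tf\in C^\infty(U)$.
\done{Theorem \ref{th:smooth}}

\appendix
\section{Finite--size corrections and Gevrey regularity}

Let $V$ be the ball with the same center as $U$ and half its radius.

\medskip
\noindent\emph{Proof of Proposition \ref{pr:extra}, part (1).}
By \eqref{eq:series}, $\Phi_{j+1}-\Phi_j=\tf-\sum_{n>j}g_n$. Summing over $0\le j<N$ gives
\[
\Phi_N=N\tf-\sum_{n\ge1}(n\wedge N)\,g_n.
\]
Take $\Psi:=-\sum_nng_n$, which is smooth by the claim above, and use \eqref{eq:small}.

\medskip
\noindent\emph{Proof of part (2).}
We replace Taylor's formula by the two-constants theorem \citep[Section 4.3]{Ransford}, in the following form. There is an absolute constant $\theta\in(0,1)$ with this property: if $f$ is holomorphic near the disc $|z|\le r$, with $|f|\le m$ on the disc and $|f|\le\varepsilon\le m$ on $[-r,r]$, then $|f(z)|\le\sqrt{\varepsilon m}$ for $|z|\le\theta r$. One chooses $\theta$ so that, seen from such $z$, the diameter has harmonic measure at least $1/2$ in the half-disc containing $z$.

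Fix $v\in V$, a unit vector $u$ and the charges. Let $\Gamma_N(z)$ be the value at $v+zu$ of
\[
\log\frac{\pi_N}{\pi_{N+1}}=\log Z_{1,N}-\log Z_{0,N}-\log Z_{1,N+1}+\log Z_{0,N+1}.
\]
For complex $|z|\le1$, each of the four Hamiltonians differs from its value at $z=0$ by at most $C|z|T_{N+1}$. Put $r:=c/T_{N+1}$ with $c$ small. Then, for $|z|\le r$, each partition function divided by its value at $0$ is within $1/2$ of $1$. By \eqref{eq:eps}, $\Gamma_N$ is thus holomorphic and bounded by $\varepsilon_N+4\log2\le\varepsilon_N+3$ on this disc, and it is bounded by $\varepsilon_N$ on $[-r,r]$. The two-constants theorem and Cauchy's estimate give
\[
|\Gamma_N^{(k)}(0)|\le k!\,(CT_{N+1})^k\sqrt{\varepsilon_N(\varepsilon_N+3)} .
\]

Since also $\log^2(1+x)\le Cx^{\gamma/2}$, the argument for \eqref{eq:small} gives $\bbE[\varepsilon_N(\varepsilon_N+3)]\le Ce^{-cN}$. By \eqref{eq:moment} and Markov's inequality, $\bbP(T_{N+1}>CN+x)\le e^{-t_0x}$ for $x\ge0$, so $\|T_{N+1}\|_{L^{2k}(\bbP)}\le C(N+k)$. The Cauchy--Schwarz inequality now yields
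\[
\sum_{N\ge1}|\partial_u^kg_N(v)|\le C^kk!\sum_{N\ge1}(N+k)^ke^{-cN}\le C^k(k!)^2,
\]
with constants independent of $k$, $u$ and $v$. Cauchy's estimate applied directly to $\log Z_1$ gives $|\partial_u^k\Phi_1(v)|\le C^kk!\,\bbE\,T_1^k\le C^k(k!)^2$. We conclude by \eqref{eq:series}.
\done{Proposition \ref{pr:extra}}

\end{document}
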